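\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title{Trivial zeros of Witten zeta functions via polar coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Au's theorem on the order of vanishing of Witten zeta functions at negative integers. The known integral of Hurwitz zeta functions is taken over a torus instead of a cube, after which polar coordinates and integration by parts suffice. The proof applies to every compact connected semisimple Lie group. We also recover Au's description of the leading coefficient in terms of the highest root.
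\end{abstract}

\maketitle

\section{Introduction}

The \textit{Witten zeta function} of a compact connected semisimple Lie group $G$ is the series
$$\zeta_G(s):=\sum_{\varrho}(\dim\varrho)^{-s}$$
over its irreducible representations. For $G=\mathrm{SU}(2)$ this is Riemann's $\zeta(s)$. Kurokawa and Ochiai \cite{KO} conjectured that its zero at $s=-2$ persists for every infinite compact group. For simply connected $G$, Au \cite[Theorem~1.2]{Au} proved much more. Our purpose is a short proof of his theorem, which we state without assuming simple connectivity. Let $\Phi$ be the root system of $G$, of rank $n$ and with $r$ positive roots.

\begin{theorem}\label{main}
The function $\zeta_G(s)$ continues meromorphically to $\C$.

(a) At each negative even integer, it vanishes to order at least $n$.

(b) At each negative odd integer, its order is at least the number of odd degrees of the Weyl group. For irreducible $\Phi$, this number is
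$$\begin{cases}\lfloor n/2\rfloor & \Phi=A_n,\\ 1 & \Phi=D_n,\ n\geq5\text{ odd},\\ 2&\Phi=E_6,\\ 0&\text{otherwise.}\end{cases}$$
\end{theorem}

To our knowledge, \cite{Au} contains the only available proof of these bounds; it also reports a similar unpublished result of Onodera. Au and Onodera \cite{AO} later reproved the vanishing at negative even integers using valuations on cones, and Rutard and Shinohara \cite{RS} found trivial zeros of the multivariable functions of type $A$. Neither argument gives the multiplicities.

We keep the outline of Au's proof. By a formula known from the work of Komori, Matsumoto and Tsumura \cite[Chapter~4]{KMT}, the product of $\zeta_G(s)$ with a Poincar\'e polynomial is essentially $\Gamma(s)^{-r}$ times an integral of dimension $r-n$. Au's insight is that it then suffices to bound the order of the poles of this integral by its dimension. That bound is the substance of his proof. He triangulates a cube to remove fractional parts from the integrand, and then argues by induction over simplices, with a barycentric subdivision and a contour integral at each step.

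The simplification is to create no boundary in the first place. We integrate over a torus, where the integrand is locally a sum of products of powers of linear forms with smooth functions. Polar coordinates turn such an integral into one gamma factor times an integral \textit{of the same kind} over a sphere, and this is the whole induction. No triangulation, subdivision or contour is needed, and the integrand is never continued analytically in the variables of integration. Since the argument is local, groups that are not simply connected cost nothing extra.

Au's second main result concerns the leading coefficient, and it too has a short proof in this setting. For irreducible $\Phi$, let $\mathcal H(\Phi)$ be the set of coefficients of the highest root in the basis of simple roots, and put $T:=\{a/h : h\in\mathcal H(\Phi),\ a=1,\dots,h\}$.

\begin{theorem}[{\cite[Corollary~5.2]{Au}}]\label{leading}
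Let $G$ be simply connected and $\Phi$ irreducible. Let $m\geq1$ be an integer, and let $\nu$ be the lower bound given by Theorem~\ref{main} at $s=-m$. Then $\pi^{mr+n-\nu}\zeta_G^{(\nu)}(-m)$ is a rational linear combination of products of Hurwitz zeta values
\begin{equation}\label{products}
\zeta(m_1,t_1)\cdots\zeta(m_b,t_b),\qquad 1\leq b\leq n,\quad m_j\in\Z_{\geq m+1},\quad \sum_j m_j=mr+n,\quad t_j\in T.
\end{equation}
\end{theorem}

Here the highest root enters through the vertices of the fundamental alcove. This replaces both the triangulation with controlled denominators and the inspection of Dynkin diagrams in \cite[Section~7]{Au}.

Section~2 derives the integral representation. Section~3 deduces Theorem~\ref{main} from a lemma, which is proved in Section~4. Sections~5 and~6 are needed only for Theorem~\ref{leading}. No result of \cite{Au} is assumed.

\section{$\zeta_G(s)$ as an integral over a torus}

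We use the following notation:
\begin{itemize}
\item $\Phi^+$: the positive roots, with half-sum $\delta$ and coroots $\alpha^\vee$;
\item $L$: the character lattice of a maximal torus, lying between the root and weight lattices;
\item $K:=\prod_{\alpha\in\Phi^+}(\delta,\alpha^\vee)$, a positive integer;
\item $W$: the Weyl group, with length function $l$ and degrees $d_1,\dots,d_n$.
\end{itemize}
Weyl's dimension formula and the factorization of the Poincar\'e polynomial \cite[\S3.15]{Hum} read
\begin{equation}\label{weyl}
\zeta_G(s)=K^s\sum_{\substack{\mu\in\delta+L\\ \text{strictly dominant}}}\ \prod_{\alpha\in\Phi^+}(\mu,\alpha^\vee)^{-s},
\qquad
P(q):=\sum_{w\in W}q^{l(w)}=\prod_{j=1}^n\frac{q^{d_j}-1}{q-1}.
\end{equation}

Let $\zeta(s,a)=\sum_{k\geq0}(k+a)^{-s}$ be the Hurwitz zeta function, and recall that $s\,\zeta(1-s,a)$ is holomorphic for $s\in\C$, $\Re a>0$. Let $H(s,t)$ be the $1$-periodic function of $t\in\R$ that equals $s\,\zeta(1-s,t)$ for $0<t\leq1$. With principal branches, Hurwitz's formula \cite[Theorem~12.6]{Ap} is
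\begin{equation}\label{hurwitz}
H(s,t)=\Gamma(s+1)\sum_{k\neq0}(2\pi ik)^{-s}e^{2\pi ikt},\qquad\Re s>1.
\end{equation}

For a weight $\lambda$, put $\iota(\lambda):=((\lambda,\alpha^\vee))_{\alpha\in\Phi^+}\in\Z^r$. The lattice $\iota(L)$ has rank $n$, so its annihilator
$$M:=\{t\in(\R/\Z)^r:\ \iota(\lambda)\cdot t=0\text{ for all }\lambda\in L\}$$
is a compact Lie group of dimension $r-n$, possibly disconnected. Let $dt$ be its Haar probability measure.

\begin{proposition}\label{intrep}
For $\Re s>1$,
\begin{equation}\label{identity}
P(e^{\pi is})\,\zeta_G(s)=K^s\left(\frac{(2\pi i)^s}{\Gamma(s+1)}\right)^{r}I(s),
\qquad I(s):=\int_M e^{-2\pi i\,\iota(\delta)\cdot t}\prod_{\alpha\in\Phi^+}H(s,t_\alpha)\,dt.
\end{equation}
\end{proposition}

\begin{proof}
For $k\in\Z^r$, the integral $\int_Me^{2\pi ik\cdot t}dt$ is $1$ if $k\in\iota(L)$ and $0$ otherwise. Inserting the absolutely convergent series \eqref{hurwitz} therefore gives
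$$\frac{I(s)}{\Gamma(s+1)^r}=\sum_{\lambda}\ \prod_{\alpha\in\Phi^+}\bigl(2\pi i(\lambda,\alpha^\vee)\bigr)^{-s},$$
summed over the $\lambda\in\delta+L$ that are orthogonal to no root. The coset $\delta+L$ is $W$-stable because $L$ contains the roots. So these $\lambda$ are uniquely of the form $w\mu$, with $w\in W$ and $\mu$ as in \eqref{weyl}. The numbers $(w\mu,\alpha^\vee)$ are the numbers $(\mu,\alpha^\vee)$, permuted and with $l(w)$ signs changed. Hence the term of $w\mu$ is $e^{\pi is\,l(w)}(2\pi i)^{-rs}\prod_\alpha(\mu,\alpha^\vee)^{-s}$. Now sum over $w$ and $\mu$.
\end{proof}

\begin{example}
For $G=\mathrm{SU}(2)$, the group $M$ is a point and \eqref{identity} is the functional equation of $\zeta(s)$. The proof below then reduces to the usual derivation of the trivial zeros.
\end{example}

\section{A bound on poles and deduction of Theorem \ref{main}}

Manifolds are smooth and without boundary. For a manifold $U$, let $\A(U)$ be the algebra of $C^\infty$ functions $g(s,x)$ on $\C\times U$ that are holomorphic in $s$. Write $y_+^{s-1}$ for $y^{s-1}$ if $y>0$, and for $0$ if $y\leq0$. Note that $f_+^{s-1}\in\A(U)$ if $f$ is a smooth real function with no zero on $U$.

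Let $u(s,x)$ be defined for $\Re s>1$ and $x$ in a manifold $X$. We say that $u$ has \textit{linear singularities} if every point of $X$ is the origin of a chart $U$ on which $u$ is a finite sum of terms
\begin{equation}\label{term}
f_1(x)_+^{s-1}\cdots f_k(x)_+^{s-1}\,g(s,x),
\end{equation}
where $k\geq0$, the $f_j$ are real linear forms in the coordinates, and $g\in\A(U)$. Compact support will always mean compact support in $x$, uniformly in $s$.

\begin{lemma}\label{key}
Let $X$ be a $d$-dimensional manifold with a smooth measure, and let $u$ have linear singularities and compact support. Then $\int_Xu(s,x)\,dx$ continues meromorphically to $\C$, with poles of order at most $d$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Let $p\in M$, and represent its coordinates by numbers $p_\alpha\in(0,1]$. A chart at $p$ is given by $x\mapsto p+x$, for small $x$ in
$$V:=\Bigl\{x\in\R^r:\ \sum_{\alpha\in\Phi^+}x_\alpha\alpha^\vee=0\Bigr\}.$$
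Since $\zeta(1-s,y)=y^{s-1}+\zeta(1-s,1+y)$ for $y>0$, in this chart
\begin{equation}\label{local}
H(s,p_\alpha+x_\alpha)=s\,\zeta(1-s,p_\alpha+x_\alpha)+\begin{cases}s\,(x_\alpha)_+^{s-1}&\text{if }p_\alpha=1,\\0&\text{if }p_\alpha<1.\end{cases}
\end{equation}
The first summand belongs to $\A$, so the integrand of $I(s)$ has linear singularities. By Lemma~\ref{key}, $I(s)$ is meromorphic with poles of order at most $r-n$. As $\Gamma(s+1)^{-r}$ has a zero of order $r$ at every negative integer, \eqref{identity} shows that $P(e^{\pi is})\zeta_G(s)$ is meromorphic and vanishes there to order at least $n$.

At an even integer, $P(e^{\pi is})=|W|\neq0$, which gives (a). At an odd integer, the order of $P(e^{\pi is})$ is the number of even $d_j$ by \eqref{weyl}, which gives (b). The only irreducible types that can have an odd degree are $A_n$, with degrees $2,3,\dots,n+1$; $D_n$, with degrees $2,4,\dots,2n-2,n$; and $E_6$, with degrees $2,5,6,8,9,12$ \cite[\S3.7]{Hum}.
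\end{proof}

\section{Proof of Lemma \ref{key}}

The lemma takes the place of \cite[Lemma~3.1]{Au}, whose proof also separates a radial variable. That device is classical in the theory of complex powers \cite[Chapter~III]{GS}. For powers of real analytic functions, the same bound follows from resolution of singularities \cite{At}. We use none of these results.

\begin{proof}
We use induction on $d$. If $d=0$, the integral is a finite sum of entire functions. Let $d\geq1$. By a partition of unity, it suffices to treat
\begin{equation}\label{J}
J(s)=\int_{\R^d}\prod_{j=1}^kf_j(x)_+^{s-1}\,g(s,x)\,dx,\qquad g\in\A(\R^d)\text{ of compact support}.
\end{equation}
Put $z:=k(s-1)+d$. In polar coordinates $x=\rho\omega$,
\begin{equation}\label{polar}
J(s)=\Gamma(z)\int_{S^{d-1}}\prod_{j=1}^kf_j(\omega)_+^{s-1}\,h(s,\omega)\,d\omega,
\end{equation}
where, integrating by parts $a$ times,
\begin{equation}\label{parts}
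h(s,\omega):=\frac1{\Gamma(z)}\int_0^\infty\rho^{z-1}g(s,\rho\omega)\,d\rho
=\frac{(-1)^a}{\Gamma(z+a)}\int_0^\infty\rho^{z+a-1}\,\partial_\rho^a\bigl[g(s,\rho\omega)\bigr]\,d\rho.
\end{equation}
Wherever $\Re z>-a$, the last expression is smooth in $(s,\omega)$ and holomorphic in $s$. Since $a$ is arbitrary, $h$ extends to an element of $\A(S^{d-1})$.

The integrand in \eqref{polar} again has linear singularities. Indeed, near $\omega_0\in S^{d-1}$ take the orthogonal projection onto $\omega_0^\perp$ as a chart. If $f_j(\omega_0)=0$, then $f_j$ has the same value at $\omega$ and at its projection, so it is linear in this chart. If $f_j(\omega_0)\neq0$, its factor can be absorbed into $h$ near $\omega_0$. By induction, the integral in \eqref{polar} is meromorphic with poles of order at most $d-1$, and $\Gamma(z)$ has at most simple poles.
\end{proof}

The proof of Theorem \ref{main} is now complete.

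\section{Proof of Theorem \ref{leading} (the local coefficient)}

Fix an integer $m\geq1$. We follow the top Laurent coefficient at $s=-m$ through the induction above.

First, a remark on partitions of unity. Both $M$ and $S^{d-1}$ carry finitely many closed \textit{walls}, namely the sets $\{t_\alpha=0\}$ and $\{f_j=0\}$ respectively. In the chart $U_p$ at a point $p$, the walls through $p$ are zero sets of linear forms. Call $p$ a \textit{vertex} if these forms span the dual space, that is, if $p$ is isolated in the intersection of the walls through it. Shrink each $U_p$ so that it misses the walls not containing $p$. If a vertex $q$ lies in $U_p$, the walls through $q$ all contain $p$. They then cut out a linear subspace of the chart in which $q$ is isolated, so $q=p$. Consequently, in a finite partition of unity $(\chi_p)$ subordinate to these charts,
\begin{equation}\label{chi}
\chi_p=1\text{ near }p\text{ whenever $p$ is a vertex.}
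\end{equation}

\begin{lemma}\label{top}
Let $J(s)$ be as in \eqref{J}, and put $R:=\lim_{s\to-m}(s+m)^dJ(s)$.

(a) If the $f_j$ do not span the dual of $\R^d$, then $R=0$.

(b) Suppose they span it and have rational coefficients. Let $g_N$ be the homogeneous part of degree $N:=k(m+1)-d$ of the Taylor series of $g(-m,x)$ at $x=0$. Then $R$ is a rational linear combination of the coefficients of $g_N$.
\end{lemma}

\begin{proof}
(a) After a linear change of variables, no $f_j$ involves $x_d$. Integrating $g$ over $x_d$ leaves an integral \eqref{J} of dimension $d-1$, whose poles have order at most $d-1$.

(b) We use induction on $d$. If $d=0$, then $J(s)=g(s,0)$ when $k=0$, and $J(s)=0$ otherwise. Let $d\geq1$. Then $k\geq d$, so $N\geq0$, and $z=k(s+m)-N$. Taking $a=N+1$ in \eqref{parts}, we find
$$h(-m,\omega)=(-1)^NN!\,g_N(\omega),\qquad\text{while}\qquad\lim_{s\to-m}(s+m)\Gamma(z)=\frac{(-1)^N}{k\,N!}\in\Q.$$
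It remains to examine the coefficient of $(s+m)^{-(d-1)}$ in the integral over $S^{d-1}$ in \eqref{polar}. By (a), only the charts at vertices contribute to it.

A vertex has the form $p=v/|v|$ with $v\in\Q^d$. Choose a rational basis $e_1,\dots,e_{d-1}$ of $v^\perp$, and substitute $\omega=x/|x|$ with $x=v+\sum_iy_ie_i$. Then $d\omega=c\,|x|^{-d}dy$, where $c=|\det(v,e_1,\dots,e_{d-1})|\in\Q$. The contribution of $p$ becomes an integral \eqref{J} in $y\in\R^{d-1}$. Its linear forms are the $f_j(x)$ with $f_j(v)=0$, and its smooth factor is
$$c\,\chi_p(\omega)\,|x|^{-z}\,h(s,\omega)\prod_{f_j(v)\neq0}f_j(x)_+^{s-1}.$$
For $s=-m$ and $y$ near $0$, by \eqref{chi} this equals $c\,(-1)^NN!\,g_N(x)\prod_{f_j(v)\neq0}f_j(x)_+^{-m-1}$. Its Taylor coefficients in $y$ are rational linear combinations of the coefficients of $g_N$, so the induction hypothesis finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{leading} (the vertices of $M$)}

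The next statement is the nontrivial inclusion of \cite[Proposition~1.7]{Au}. We prove it by the alcove argument that goes back to Borel and de Siebenthal \cite{BdS}; see \cite{Mo} for the related description of the points of a toric arrangement.

\begin{proposition}\label{exponent}
Let $\Psi$ be an irreducible root system with root lattice $Q$, and let $B\subset\Psi$ span the ambient space. The exponent of $Q/\Z B$ belongs to $\mathcal H(\Psi)\cup\{1\}$.
\end{proposition}

\begin{proof}
The exponent is the order of some character $\gamma\mapsto e^{2\pi i(x,\gamma)}$ of $Q$ that is trivial on $B$. In particular, the roots $\beta$ with $(x,\beta)\in\Z$ span the space. This property and the order of the character are unchanged when $x$ is moved by the affine Weyl group. So we may assume \cite[\S4.8--4.9]{Hum} that $x$ lies in the simplex
$$\Sigma=\{y:\ (y,\alpha_j)\geq0\text{ for all }j,\ \ (y,\theta)\leq1\},$$
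where the $\alpha_j$ are the simple roots and $\theta=\sum_jh_j\alpha_j$ is the highest root.

Every positive root takes values in $[0,1]$ on $\Sigma$. Hence, if $x\pm v\in\Sigma$, then $v$ is orthogonal to every root $\beta$ with $(x,\beta)\in\Z$, and $v=0$. Thus $x$ is an extreme point of $\Sigma$. Either $x=0$, or there is a $j$ such that $(x,\alpha_j)=1/h_j$ and $x$ is orthogonal to the other simple roots. The character has order $1$ or $h_j$ accordingly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{leading}]
\textit{Step 1: the coordinates of a vertex $p\in M$ lie in $T$.} As $G$ is simply connected, $L$ is the weight lattice, so $\gamma:=\sum_{p_\alpha<1}p_\alpha\alpha^\vee$ lies in the coroot lattice. Since $p$ is a vertex, no nonzero $x\in V$ is supported on $\{\alpha:p_\alpha<1\}$. The coroots occurring in $\gamma$ are therefore linearly independent, and we extend them to a basis $B\subset\Phi^\vee$ of the ambient space. By Proposition~\ref{exponent}, $h\gamma\in\Z B$ for some $h\in\mathcal H(\Phi^\vee)$, so every $hp_\alpha$ is an integer. Finally, $\mathcal H(\Phi^\vee)=\mathcal H(\Phi)$: duality changes the type only for $B_n$ and $C_n$, and both give $\{1,2\}$.

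\textit{Step 2: the top coefficient of $I(s)$.} Put $d:=r-n$ and $R:=\lim_{s\to-m}(s+m)^dI(s)$. Take coordinates on $V$ from a $\Z$-basis of $V\cap\Z^r$. Then the $x_\alpha$ are rational forms, and $dt$ is a rational multiple of Lebesgue measure $dx$. The exponential in \eqref{identity} equals $1$, because $\delta\in L$. By \eqref{local}, $I(s)$ is a rational linear combination of the integrals
$$\int_V\ \prod_{\alpha\in S}(x_\alpha)_+^{s-1}\cdot s^r\chi_p(p+x)\prod_{\alpha\notin S}\zeta(1-s,p_\alpha+x_\alpha)\,dx,\qquad S\subset\{\alpha:p_\alpha=1\}.$$
By Lemma~\ref{top}(a), such an integral contributes to $R$ only if $p$ is a vertex and $k:=|S|\geq d$. Now apply Lemma~\ref{top}(b), using \eqref{chi} and $\partial_a\zeta(w,a)=-w\,\zeta(w+1,a)$. The contribution is a rational linear combination of products
$$\prod_{\alpha\notin S}\zeta(m+1+j_\alpha,p_\alpha),\qquad j_\alpha\in\Z_{\geq0},\quad\sum_{\alpha\notin S}j_\alpha=k(m+1)-d.$$
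Each has $r-k\leq n$ factors, whose first arguments add up to $r(m+1)-d=mr+n$; in particular, it is not empty. By Step~1, $R$ lies in the $\Q$-span of the products \eqref{products}.

\textit{Step 3: return to $\zeta_G$.} Up to nonzero rational factors, the leading terms of $P(e^{\pi is})$ and $1/\Gamma(s+1)$ at $s=-m$ are $(\pi i(s+m))^{n-\nu}$ and $s+m$. So \eqref{identity} gives
$$(\pi i)^{mr+n-\nu}\,\zeta_G^{(\nu)}(-m)\in\Q\,R.$$
If $m$ is even, then $\nu=n$. If $m$ is odd, then $r=\deg P=\sum_j(d_j-1)\equiv n-\nu\pmod2$. In both cases the exponent is even, so the power of $i$ is a sign.
\end{proof}

\end{document}
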